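\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\hq}{\hat{\mathfrak q}}
\newcommand{\el}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\be}{\mathfrak b}
\newcommand{\ut}{\mathfrak u}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\es}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gS}{\mathcal S}
\newcommand{\bbk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sy}{\operatorname{Sy}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\low}{\mathrm{low}}
\renewcommand{\le}{\leqslant}
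\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Symmetric semi-invariants of glued parabolic subalgebras and of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero. For an algebraic Lie algebra $\q$, the semi-invariants in $\gS(\q)=\bbk[\q^*]$ span a subalgebra $\Sy(\q)$, the \emph{Poisson semi-centre}. It coincides with the ring of symmetric invariants of the canonical truncation of $\q$. Panyushev and Yakimova showed that if $\Sy(\q)$ is a polynomial ring, then all Takiff algebras of this truncation have polynomial rings of symmetric invariants~\cite[Theorem~0.1, Remark~3.1]{PY}. Behind that theorem lies a more basic problem: to decide when $\Sy(\q)$ is polynomial, and to describe it when it is not. We solve this problem for the Lie algebras of all gentle algebras. We also prove polynomiality for a large class of Lie algebras obtained by gluing parabolic subalgebras.

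Polynomiality is classical for reductive $\g$, and Takiff proved it for $\g\otimes\bbk[T]/(T^2)$ \cite{T}. Joseph obtained it for Borel subalgebras~\cite{J0}. Fauquant-Millet and Joseph treated the parabolic subalgebras in types $\mathsf A$ and $\mathsf C$ \cite{FJ}, and Joseph extended their theorem to all seaweed (biparabolic) subalgebras in these types~\cite{J1,J2}. A restriction on the type is needed, in view of Yakimova's counterexample in $\mathsf E_8$ \cite{Y1}.

A seaweed consists of two chains of matrix blocks, glued along a common Levi subalgebra. We allow any number of chains and any pattern of gluing. Let $\g$ be a direct sum of algebras $\gl_N$ and $\mathfrak{sp}_{2N}$, with a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$. Let $\p=\el\oplus\n$ be a parabolic subalgebra and $\z$ the centre of $\el$. Let $\sigma$ be an involution of $[\el,\el]$ that preserves the form and stabilises no simple ideal. We call
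\[
\hq=\z\oplus[\el,\el]^\sigma\oplus\n
\]
a \emph{glued parabolic subalgebra}.

\begin{thm}\label{A}
For every glued parabolic subalgebra, $\Sy(\hq)$ is a polynomial ring.
\end{thm}

Suppose now that all summands of $\g$ are general linear and that $\sigma$ identifies the diagonal blocks of $\el$ in pairs. Then $\q=\el^\sigma\oplus\n$ is an associative algebra. The algebras so obtained are the endomorphism algebras of projective modules over finite-dimensional gentle algebras, and we call them \emph{gentle Lie algebras}. They include the seaweeds in $\gl_n$, the finite-dimensional seaweeds in $\gl_n[t,t^{-1}]$, the Takiff algebra $\gl_n\otimes\bbk[T]/(T^2)$, and the $\mathbb Z_2$-contraction of $(\gl_{a+b},\gl_a\oplus\gl_b)$. Here $\hq$ is the extension of $\q$ by a torus that rescales the arrows of the quiver. Removing this torus can destroy polynomiality, and we determine exactly what happens.

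To $\q$ we attach a meander, as Dergachev and Kirillov did for seaweeds~\cite{DK}, and a graph $\Gamma$ that records which components of the meander are adjacent (Section~\ref{gentle}). For any finite graph $\Gamma=(V,E)$, with loops and multiple edges allowed, set
\[
R(\Gamma)=\bigoplus_{m\in\mathbb N^E}T^m\cdot\bigl\{\varphi\in\bbk[x_v: v\in V]\ \big|\ (\partial_v-\partial_{v'})^{m_e+1}\varphi=0\ \text{ for every edge } e=vv'\bigr\}.
\]
This is a subalgebra of $\bbk[x_v,T_e]$. Let $\bar\Gamma$ be the simple graph obtained from $\Gamma$ by deleting loops and merging parallel edges.

\begin{thm}\label{B}
Let $\q$ be a gentle Lie algebra. Then
\begin{itemize}
\item[\sf (i)] $\Sy(\q)\simeq R(\Gamma)$;
\item[\sf (ii)] $\Sy(\q)$ is polynomial if and only if $\bar\Gamma$ is a forest;
\item[\sf (iii)] $\Sy(\q)$ is always finitely generated and Gorenstein;
\item[\sf (iv)] if the quiver of $\q$ is a tree, then $\Sy(\q)$ is polynomial. If the quiver has one cycle, then $\Sy(\q)$ is either polynomial or a polynomial ring over the Pl\"ucker algebra of a Grassmannian $\mathrm{Gr}(2,r+1)$.
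\end{itemize}
\end{thm}

\noindent
The isomorphism is explicit (Theorem~\ref{gens}), and every graph occurs up to loops. For a simple graph with at least three vertices, $R(\Gamma)$ is the Cox ring of a blow-up of a projective space at points. Part~{\sf (iv)} covers the affine seaweeds of type $\mathsf A$, whose index was studied in \cite{J2,Y2,Y3}. A formula for the index of every gentle Lie algebra follows as well (Corollary~\ref{index}).

The proof of Theorem~\ref{A} follows the plan of \cite{FJ,J2}: an upper bound coming from a Borel subalgebra is compared with a lower bound coming from matrix coefficients. We make the plan work for arbitrary gluings by viewing $\hq^*$ as the normal space to an orbit of a twisted conjugation; actions of this kind appear in \cite{LY}. For Theorem~\ref{B} we do not count dimensions. We construct generators and evaluate them on a linear section. Combinatorics of simple roots similar to our strips was used by Carroll and Weyman for the module varieties of gentle algebras~\cite{CW}. The link between Cox rings of blow-ups and invariants of vector groups is due to Nagata and Mukai, see~\cite{Mu}.

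\smallskip
{\sl Notation.} We identify $\g^*$ with $\g$. For a subalgebra $\mathfrak a\subset\g$, the elements of $\gS(\mathfrak a)$ are then the polynomials on $\g$ invariant under translations by $\mathfrak a^\perp$. We write $\partial_c$ for the derivative along $c\in\g$, $\one_I$ for the indicator function of a set $I$, and $g_{J,I}$ for the submatrix of $g$ with rows $J$ and columns $I$. A superscript $-\sigma$ denotes the $(-1)$-eigenspace of $\sigma$.

\section{Preliminaries on glued parabolic subalgebras}

\subsection{Tracks and strips}
Let $G$ be the product of the groups $GL_N$ and $Sp_{2N}$ corresponding to $\g$, and let $P=LN$ correspond to $\p$. Fix a Borel subalgebra $\be=\te\oplus\ut\subset\p$ with $\te\subset\el$. Let $\Pi_L\subset\Pi$ be the simple roots of $\el$ and of $\g$, let $\varpi_\alpha$ be the fundamental weights, and put $\tau=-w_0$. The elements of $\Pi\setminus\Pi_L$ are called \emph{cuts}. Since $\sigma$ exchanges the simple ideals in pairs, we may conjugate it by an element of $L$ so that
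\[
\sigma(\g_\alpha)=\g_{-\sigma\alpha}\qquad(\alpha\in\Pi_L),
\]
where $\alpha\mapsto\sigma\alpha$ is a diagram involution of $\Pi_L$ without fixed points. Put $\q^0=[\el,\el]^\sigma\oplus\n$. Then
\[
\Sy(\hq)=\gS(\hq)^{\q^0},\qquad \hq^\perp=[\el,\el]^{-\sigma}\oplus\n .
\]

The map $\rho=\sigma\tau$ is defined at $\alpha$ if $\tau\alpha\in\Pi_L$, and it is injective. It splits $\Pi$ into maximal chains and cycles $\alpha\to\rho\alpha\to\cdots$, which we call \emph{tracks}. The involution $\tau$ takes tracks to tracks and reverses their direction. A \emph{strip} is a set $O=\gamma\cup\tau\gamma$, where $\gamma$ is a track. Equivalently, the strips are the classes of the equivalence relation generated by $\alpha\sim\tau\alpha$ and $\alpha\sim\sigma\alpha$. A strip contains a cut if and only if its tracks are chains. It is then called \emph{open}, and otherwise \emph{closed}; the same words apply to its tracks and its roots.

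A strip is \emph{single} if $\tau\gamma=\gamma$, and \emph{double} otherwise. It is single if and only if it contains a $\tau$-fixed root. Indeed, a reflection of a chain or a cycle either fixes a vertex or swaps two consecutive vertices, and $\tau\alpha=\rho\alpha$ would mean that $\sigma$ fixes $\tau\alpha$.

Set $\hat H=\te^{w_0}\cap\hq$. This space is defined in $\te$ by the equations $\tau\alpha=-\alpha$ for $\alpha\in\Pi$ and $\sigma\alpha=-\alpha$ for $\alpha\in\Pi_L$. Choose a track in each strip $O$. All its roots have the same restriction $\ell_O$ to $\hat H$. This form vanishes if $O$ is single, and the forms of the double strips are a basis of $(\hat H/\z(\g))^*$. Extend $\ell_O$ to a derivation of $\gS(\hat H)$ and define
\[
\hat R=\bigoplus_m T^m\cdot\{\varphi\in\gS(\hat H)\mid \ell_O^{\,m_O+1}\varphi=0\ \text{ for all strips } O\},
\]
where $m$ runs over the $\mathbb N$-valued functions on the set of strips. For each double strip take $h_O\in\hat H$ with $\ell_{O'}(h_O)=\delta_{OO'}$. Then $\hat R$ is freely generated by a basis of $\z(\g)$, the $T_O$, and the $T_Oh_O$. Thus it has one generator for each track, in addition to those in $\z(\g)$.

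\subsection{The Borel subalgebra}
We need the following known description in types $\mathsf A$ and $\mathsf C$.

\begin{prop}[see {\cite[\S\,4]{J0}}]\label{borel}
There are elements $\Delta_\alpha=\Delta_{\tau\alpha}\in\gS(\ut)$ of weight $\varpi_\alpha+\varpi_{\tau\alpha}$, and a linear map $\theta:\te^{w_0}\to\Frac\gS(\be)$ with values of weight zero and with $\theta(h)-h\in\Frac\gS(\ut)$, such that
\[
\gS(\be)^\ut=\bigoplus_{k\in\mathbb N^{\Pi/\tau}}\Delta^k\cdot\{\varphi(\theta)\mid\varphi\in\gS(\te^{w_0}),\ \alpha^{k_\alpha+1}\varphi=0\ \text{ for all }\alpha\in\Pi\}.
\]
\end{prop}

Here $\alpha$ acts on $\gS(\te^{w_0})$ as a derivation. In other words, $\gS(\be)^\ut$ is polynomial, with one generator of weight $\varpi_\alpha+\varpi_{\tau\alpha}$ for each simple root, in addition to those in $\z(\g)$. The $\Delta_\alpha$ are the lower left corner minors of size at most half the size of the matrix. For $\mathfrak{sp}_{2N}$ we have $\te^{w_0}=0$. For $\gl_N$ with the trace form, cut $X$ into blocks $X_{ij}$ of sizes $a,N-2a,a$, and let $h$ be the identity matrix of the middle block. Then $\theta(h)=\tr(X_{22}-X_{21}X_{31}^{-1}X_{32})$.

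For a strip $O=\gamma\cup\tau\gamma$, put $\Delta_O=\prod_{\alpha\in\gamma}\Delta_\alpha$. The substitution $T_O\mapsto\Delta_O$, $h\mapsto\theta(h)$ is an embedding $\iota:\hat R\to\gS(\be)^\ut$.

\subsection{Gentle Lie algebras}\label{gentle}
Take finitely many disjoint \emph{rows} of \emph{points}, the row $\nu$ being $\{1,\dots,N_\nu\}$. Divide each row into intervals, called \emph{blocks}, and partition the set of all blocks into pairs of distinct blocks of equal size. Let $\sigma$ map each block onto its partner, reversing the order of the points, and let $\tau$ reverse each row. Let $\g=\bigoplus_\nu\gl_{N_\nu}$ with the trace form, and let $\p$ be block upper triangular. Then $E_{pp'}\mapsto E_{\sigma p,\sigma p'}$ is an involution of $\el$, and we set $\q=\el^\sigma\oplus\n$. We have $\hq=\q\oplus\z^{-\sigma}$ and $\q^\perp=\hq^\perp\oplus\z^{-\sigma}$. Therefore
\begin{equation}\label{kernel}
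\Sy(\q)=\{f\in\Sy(\hq)\mid\partial_cf=0\ \text{ for all } c\in\z^{-\sigma}\}.
\end{equation}

The \emph{quiver} of $\q$ has a vertex for each pair of blocks and an arrow for each cut. To see the relation with gentle algebras, recall that each arrow of a finite-dimensional gentle algebra lies on a unique maximal non-zero path. After some trivial paths are added, these paths visit each vertex exactly twice~\cite{Sch}. Take a row for each path and a block for each visit. If the size of the block is the multiplicity of the corresponding summand in a projective module, then $\q$ is the endomorphism algebra of that module, or its opposite. The proofs use only the matrix description.

We regard $\te$ as the space of functions on the points. The simple root $\alpha=(\nu,a)$ lies between the points $a$ and $a+1$ of the row $\nu$, and $\alpha(h)=h(a)-h(a+1)$.

The \emph{meander} of $\q$ is the graph on the points with the edges $\{p,\sigma p\}$ and, for $p\ne\tau p$, $\{p,\tau p\}$. Its components are paths and cycles, a double edge being a cycle. Let $V$ be the set of components. The two points next to a simple root lie in components $v$ and $v'$, and the unordered pair $vv'$ depends only on the strip of the root. Let $\Gamma$ be the graph with vertex set $V$ and one edge $vv'$ for each strip.

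The space $H=\hat H\cap\te^\sigma$ has the basis $x_v=\one_v$, $v\in V$, and $\ell_O$ acts on $\gS(H)$ as $\pm(\partial_v-\partial_{v'})$. Hence
\begin{equation}\label{RG}
R(\Gamma)=\hat R\cap\gS(H)[T_O],\qquad H=\{h\in\hat H\mid\langle h,\z^{-\sigma}\rangle=0\}.
\end{equation}

\section{Glued parabolic subalgebras and their semi-invariants}

\noindent
Let $\pi:\g\to\be$ be the projection along the negative root spaces. It maps $\hq$ bijectively onto $(\te\cap\hq)\oplus\ut$, and so it embeds $\gS(\hq)$ into $\gS(\be)$. Grade $\gS(\be)$ by the height of weights. For non-zero $f\in\gS(\hq)$, let $f^\bullet$ be the highest component of $\pi(f)$.

\begin{lm}\label{upper}
If $f\in\Sy(\hq)$ is non-zero, then $f^\bullet\in\iota(\hat R)$.
\end{lm}
\begin{proof}
The lift of a root vector $e\in\ut$ to $\hq$ is $\tilde e=e$ if $e\in\n$, and $\tilde e=e+\sigma(e)$ if $e\in\el$. It lies in $\q^0$, and $\sigma(e)$ has negative height. So for homogeneous $e'\in\pi(\hq)$ with lift $\tilde e'$, we have $\pi[\tilde e,\tilde e']=[e,e']+(\text{terms of smaller height})$. It follows that $f^\bullet\in\gS(\be)^\ut$. Since $\pi$ commutes with $\te\cap\hq$, the element $f^\bullet$ is also killed by $\alpha^\vee-(\sigma\alpha)^\vee\in\q^0$ for $\alpha\in\Pi_L$.

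Write $f^\bullet=\sum_k\Delta^k\varphi_k(\theta)$ as in Proposition~\ref{borel}. The summands have distinct $\te$-weights. Hence each of them lies in $\gS(\pi(\hq))$ and is killed by all $\alpha^\vee-(\sigma\alpha)^\vee$. The first property gives $\varphi_k\in\gS(\hat H)$, because $\theta(h)-h\in\Frac\gS(\ut)$.

The weight of $\Delta^k$ is $\sum\mu(\alpha)\varpi_\alpha$, where $\mu(\alpha)=k_\alpha$ if $\tau\alpha\ne\alpha$ and $\mu(\alpha)=2k_\alpha$ otherwise. The second property says that $\mu$ is constant on strips. In particular, it is even on single strips. Now $\Delta_O$ corresponds to $\mu=\one_O$ if $O$ is double, and to $\mu=2\cdot\one_O$ if $O$ is single. Thus $\Delta^k=\prod\Delta_O^{m_O}$. For a double strip we have $m_O=k_\alpha$ with $\alpha\in O$, and for a single strip $\ell_O=0$. Therefore $T^m\varphi_k\in\hat R$.
\end{proof}

Write $\bar y\in L$ for the Levi component of $y\in P$. The group
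\[
K^0=\{(y_1,y_2)\in P\times P\mid\bar y_1\in[L,L],\ \bar y_2=\sigma(\bar y_1)\}
\]
acts on $G$ by $g\mapsto y_1gy_2^{-1}$. For non-zero $F\in\bbk[G]$, let $F_\low\in\bbk[\g]$ be the lowest homogeneous term of the Taylor expansion of $F$ at the identity.

\begin{lm}\label{low}
If $F\in\bbk[G]^{K^0}$ is non-zero, then $F_\low\in\Sy(\hq)$.
\end{lm}
\begin{proof}
The vector field of $(x_1,x_2)\in\operatorname{Lie}K^0$ kills $F$ and has value $x_1-x_2$ at the identity. Taking lowest terms, we get $\partial_{x_1-x_2}F_\low=0$. These differences fill $\hq^\perp$, so $F_\low\in\gS(\hq)$. The pairs $(y,y)\in K^0$ form a group with Lie algebra $\q^0$. It acts by conjugation, and hence it fixes $F_\low$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The centre of $\g$ is a direct summand of $\hq$. If $\sigma$ exchanges two simple ideals of $[\el,\el]$ that are both ideals of $\g$, then they contribute a simple direct summand of $\hq$, to which Chevalley's theorem applies. Remove all these summands. Then $G$ is semisimple and simply connected, and every track meets a simple ideal of $\g$ that contains a cut.

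Let $h_0\in\z$ be the element on which all cuts take the value $1$, and grade all spaces by the eigenvalues of $h_0$. The generator of $\iota(\hat R)$ attached to a track $\gamma$ has degree
\[
d_\gamma=\sum_{\alpha\in\gamma}(\varpi_\alpha+\varpi_{\tau\alpha})(h_0).
\]
This number is positive, since the inverse Cartan matrix of a simple Lie algebra has positive entries. So each component $\hat R_j$ is finite-dimensional. By Lemma~\ref{upper}, $\dim\Sy(\hq)_j\le\dim\hat R_j$.

Let $V_\lambda$ be a simple $G$-module, and consider the matrix coefficients coming from $(V_\lambda^*)^N\otimes V_\lambda^N$. The first factor is a simple $L$-module of highest weight $\tau\lambda$. The second factor, twisted by $\sigma$, is dual to the simple $[L,L]$-module with highest weight $\alpha^\vee\mapsto\lambda((\sigma\alpha)^\vee)$. So there is a non-zero $K^0$-invariant among these coefficients whenever $\lambda((\tau\alpha)^\vee)=\lambda((\sigma\alpha)^\vee)$ for all $\alpha\in\Pi_L$. This condition means that
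\[
\lambda=\sum_\gamma n_\gamma\sum_{\alpha\in\gamma}\varpi_\alpha\quad\text{with } n_\gamma\in\mathbb N .
\]
Under conjugation, the invariant has degree $(\lambda+\tau\lambda)(h_0)=\sum n_\gamma d_\gamma$. Invariants with different $\lambda$ are linearly independent. Hence $\bbk[G]^{K^0}$ contains a subspace of degree $j$ and of dimension $\dim\hat R_j$. The lowest terms of its elements span a space of the same dimension, which lies in $\Sy(\hq)_j$ by Lemma~\ref{low}.

Thus $\dim\Sy(\hq)_j=\dim\hat R_j$, and the $f^\bullet$ span $\iota(\hat R)$. Lifts of the free generators of $\iota(\hat R)$ then freely generate $\Sy(\hq)$.
\end{proof}

Combining Theorem~\ref{A} with the result of \cite{PY} quoted in the Introduction, we obtain

\begin{cl}
If $\mathfrak r$ is the canonical truncation of a glued parabolic subalgebra, then $\mathfrak r\otimes\bbk[T]/(T^{m+1})$ has a polynomial ring of symmetric invariants for every $m\ge0$.
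\end{cl}

\section{Gentle Lie algebras and their semi-invariants}

\noindent
From now on, $\q$ is gentle. In view of \eqref{kernel}, we need generators of $\Sy(\hq)$ on which the derivatives $\partial_c$ can be computed.

\begin{thm}\label{gens}
For each strip $O$ there is $D_O\in\Sy(\hq)$, and for each double strip there are $D_O^*\in\Sy(\hq)$ and $h_O\in\hat H$ with $\ell_{O'}(h_O)=\delta_{OO'}$, such that
\begin{itemize}
\item[\sf (i)] $D_O^\bullet=\Delta_O$ and $(D_O^*)^\bullet=\Delta_O\,\theta(h_O)$;
\item[\sf (ii)] $\partial_cD_O=0$ and $\partial_cD_O^*=\langle h_O,c\rangle D_O$ for all $c\in\z^{-\sigma}$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{B}{\sf (i)}]
Define a homomorphism $\hat R\to\Sy(\hq)$ by
\[
\one_\nu\mapsto\tr X_\nu,\qquad T_O\mapsto D_O,\qquad T_Oh_O\mapsto D_O^* .
\]
By {\sf (i)} it is injective. By Lemma~\ref{upper} and induction on the height, it is surjective. By {\sf (ii)}, the derivative $\partial_c$ corresponds to the derivation that kills the $T_O$ and sends $h\in\hat H$ to $\langle h,c\rangle$. Now apply \eqref{kernel} and \eqref{RG}.
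\end{proof}

We prove Theorem~\ref{gens} in Section~\ref{proofgens}, after some preparation.

\subsection{A linear section}
Let $\es\subset\g$ be the space of matrices
\[
X=\operatorname{diag}(\xi)+\sum_{p<\tau p}z_pE_{\tau p,p},\qquad\xi\in\hat H .
\]
Put $z_p=z_{\tau p}^{-1}$ for $p>\tau p$, and $z_p=1$ for $p=\tau p$. Then $z_p$ has height $\tau p-p$ in all cases, and $\xi$ has height $0$. With a suitable choice of signs, we have on $\es$
\[
\Delta_\alpha=z_1\cdots z_a\quad\text{for }\alpha=(\nu,a),\qquad\theta(h)=\langle h,\xi\rangle .
\]
So restriction to $\es$ is injective on $\iota(\hat R)$. Any $f\in\gS(\hq)$ agrees with $\pi(f)$ on lower triangular matrices. Lemma~\ref{upper} therefore has the following consequence.

\begin{lm}\label{restr}
Restriction to $\es$ is injective on $\Sy(\hq)$, and $f^\bullet|_\es$ is the highest component of $f|_\es$. In particular, for non-zero $F\in\bbk[G]^{K^0}$, the lowest term of $F(1+X)|_\es$ is $F_\low|_\es$.
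\end{lm}

Put $u_p=1+\xi(p)$. A matrix $g\in1+\es$ is a direct sum, over the $\tau$-orbits of points, of matrices $\left(\begin{smallmatrix}u_p&0\\z_p&u_p\end{smallmatrix}\right)$ or $(u_p)$. For $\alpha=(\nu,a)$, let $I_\alpha=\{1,\dots,a\}$ and $J_\alpha=\tau I_\alpha$. Then
\begin{equation}\label{corner}
\det g_{J_\alpha,I_\alpha}=\pm\Delta_\alpha\prod_{p\in I_\alpha\cap J_\alpha}u_p\qquad(g\in1+\es).
\end{equation}

\subsection{The function of a track}
A \emph{state} of a track $\gamma$ assigns to each $\alpha=(\nu,a)\in\gamma$ two $a$-element subsets $I(\alpha)$ and $J(\alpha)$ of the row $\nu$, subject to two conditions:
\begin{itemize}
\item $I(\alpha)$ agrees with $I_\alpha$ outside the block containing $\alpha$, and $J(\alpha)$ agrees with $J_\alpha$ outside the block containing $\tau\alpha$. For a cut, the agreement is required everywhere.
\item If $\tau\alpha$ lies in a block $B$, then $I(\rho\alpha)\cap\sigma B=\sigma(J(\alpha)\cap B)$.
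\end{itemize}
The \emph{standard} state is $(I_\alpha,J_\alpha)$. Define
\[
F_\gamma(g)=\sum_{\text{states}}\ \prod_{\alpha\in\gamma}\det g_{J(\alpha),I(\alpha)} .
\]
Give $g_{p'p}$ the height $p'-p$. Then the standard state has greater height than any other.

Let $K=\{(y_1,y_2)\in P\times P\mid\bar y_2=\sigma(\bar y_1)\}$. Its semi-invariants are $K^0$-invariant. A character of $K$ is determined by its values on the pairs $(t,\sigma(t))$ with $t$ diagonal, so we record it as an integer-valued function on the points.

\begin{lm}\label{semi}
The function $F_\gamma$ is a $K$-semi-invariant with character $\psi_\gamma=(\tau-\sigma)\sum_{\alpha\in\gamma}\one_{I_\alpha}$.
\end{lm}
\begin{proof}
Let $M_\alpha(g)$ be the matrix of the minors $\det g_{J,I}$, where $I$ and $J$ satisfy the first condition above. Up to determinants of blocks, the substitution $g\mapsto y_1gy_2^{-1}$ changes $M_\alpha$ as follows. It multiplies it on the left by an exterior power of the block of $y_1$ containing $\tau\alpha$. It multiplies it on the right by the inverse of an exterior power of the block of $y_2$ containing $\alpha$.

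Up to sign, $F_\gamma$ is the product of the $M_\alpha$ along $\gamma$, with $\sigma$ inserted between consecutive factors. For a chain this product is a $1\times1$ matrix, and for a cycle we take its trace. Since $\bar y_2=\sigma(\bar y_1)$, the exterior powers cancel. The character is read off from the standard state.
\end{proof}

A \emph{window} is a maximal interval of at least two points of a row such that all simple roots inside it are closed. Each window lies in a block. Both $\sigma$ and $\tau$ permute the windows, and $\sigma$ fixes none of them. The permutation $\rho=\sigma\tau$ of the points preserves the order within each window.

\begin{lm}\label{states}
Suppose that a state of $\gamma$ gives a non-zero term on $1+\es$. If $\gamma$ is open, then this state is standard. If $\gamma$ is closed, then $I(\alpha)$ and $J(\alpha)$ differ from $I_\alpha$ and $J_\alpha$ only inside the windows containing $\alpha$ and $\tau\alpha$, respectively.
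\end{lm}
\begin{proof}
For a subset $I$ of a row and $\beta\in\Pi$, let $n_I(\beta)$ be the number of points of $I$ lying in the row of $\beta$ and to the left of $\beta$. The functions
\[
d_\alpha=n_{I_\alpha}-n_{I(\alpha)},\qquad d'_\alpha=n_{J(\alpha)}-n_{J_\alpha}
\]
are non-negative and vanish on cuts. Put $\delta=\sum_{\alpha\in\gamma}(d_\alpha+d'_\alpha)$.

The second condition on a state gives $d_{\rho\alpha}=d'_\alpha\circ\sigma$ on $\Pi_L$. At the two ends of a chain, the unmatched functions are zero. Hence $\delta$ is $\sigma$-invariant. Next, if $\det g_{J,I}\ne0$ for some $g\in1+\es$, then $I$ and $J$ meet each $\tau$-orbit in the same number of points. So $\one_I-\one_J$ changes sign under $\tau$, and $n_I-n_J$ is $\tau$-invariant. Hence $\delta$ is $\tau$-invariant too.

Thus $\delta$ is constant on strips, and it vanishes on the open ones. All $d_\alpha$ and $d'_\alpha$ are therefore supported on closed roots. Finally, $d_\alpha$ is non-decreasing to the left of $\alpha$ and non-increasing to the right of it. Its support is thus empty or an interval containing $\alpha$. The same holds for $d'_\alpha$ and $\tau\alpha$, and the lemma follows.
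\end{proof}

\subsection{Closed tracks}\label{closed}
Let $B_1,\dots,B_r$ be a $\rho$-orbit of windows, where $B_{i+1}=\rho B_i$ and $B_i=\{b_i+1,\dots,b_i+k\}$. For $0<j<k$, the roots following the $j$-th points of the $B_i$ form a closed track $\gamma_j$. Every closed track arises in this way. Put $F_j=F_{\gamma_j}$.

The roots immediately to the left of the $B_i$ are open, and their set is stable under $\rho^{\pm1}$ wherever these maps are defined. So this set is a union of open tracks. Let $F_0$ be the product of their functions. Define $F_k$ in the same way from the roots immediately to the right of the $B_i$, with an extra factor $\det g_\nu$ for each $B_i$ that ends a row $\nu$.

The character of $F_j$ is $(\tau-\sigma)\sum_i\one_{\{1,\dots,b_i+j\}}$. Since $\tau-\sigma$ kills $\rho$-invariant functions, \emph{$F_0,\dots,F_k$ have the same character}.

Let $g\in1+\es$. In the row of $B_i$, put $I=\{1,\dots,b_i\}$ and $J=\tau I$, and consider the Schur complement
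\[
\Sigma_i=g_{\tau B_i,B_i}-g_{\tau B_i,I}\,g_{J,I}^{-1}\,g_{J,B_i}:\ \bbk^{B_i}\to\bbk^{\tau B_i}.
\]
It can be computed separately on each $\tau$-orbit, which gives
\begin{equation}\label{Sigma}
\Sigma_ie_p=\begin{cases}
z_p\,e_{\tau p}&\text{if $B_i$ lies to the left of $\tau B_i$},\\
-u_p^2z_p\,e_{\tau p}&\text{if $B_i$ lies to the right of $\tau B_i$},\\
g\,e_p&\text{if $B_i=\tau B_i$}.
\end{cases}
\end{equation}
For $S\subset B_i$ and $S'\subset\tau B_i$ of equal size, we have $\det g_{S'\cup J,\,I\cup S}=\pm\det g_{J,I}\cdot\det(\Sigma_i)_{S',S}$. The sign depends only on $b_i$ and $|S|$. Let $A$ be the product of the $r$ minors $\det g_{J,I}$, and put $U=\sigma\Sigma_r\cdots\sigma\Sigma_1$. Lemma~\ref{states} and the Cauchy--Binet formula yield
\begin{equation}\label{trace}
F_j=\pm A\cdot\tr\Lambda^jU\quad\text{on }1+\es\qquad(0\le j\le k).
\end{equation}
Let $\zeta_j$ be the product of the $z_p$ over the $j$-th points $p$ of $B_1,\dots,B_r$. We call the orbit, and its tracks $\gamma_j$, \emph{folded} if some $B_i$ is $\tau$-stable.

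\subsection{Proof of Theorem~\ref{gens}}\label{proofgens}
Let $c\in\z^{-\sigma}$, and let $F$ be a $K$-semi-invariant with character $\psi$. Write $F(1+X)=F_\low+F'+\cdots$, where $\deg F'=\deg F_\low+1$. The pair $(c,-c)\in\operatorname{Lie}K$ acts as $2\partial_c+v_c$, where $v_c$ is the linear vector field $X\mapsto cX+Xc$. Comparing degrees, we get
\begin{equation}\label{shift}
\partial_cF_\low=0,\qquad 2\,\partial_cF'=(\langle\psi,c\rangle-v_c)F_\low .
\end{equation}

\smallskip
\emph{Case 1: the strip $O=\gamma\cup\tau\gamma$ is open, or closed and not folded.} If $\gamma$ is open, then $F_\gamma|_{1+\es}$ is the standard term. If $\gamma=\gamma_j$ is not folded, then $U$ is diagonal by \eqref{Sigma}. Its entries are $\pm\zeta_i$ times monomials in $u$, with a common sign, and all $\zeta_i$ have the same degree. In both situations $F_\gamma|_{1+\es}$ is homogeneous in $z$. Changing the sign of $F_\gamma$ if necessary, we get from \eqref{corner}
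\begin{equation}\label{plain}
F_\gamma|_{1+\es}=\Delta_O\prod_{\alpha\in\gamma}\ \prod_{p\in I_\alpha\cap J_\alpha}u_p+(\text{terms of smaller height}).
\end{equation}
By Lemmas~\ref{low} and~\ref{restr}, $D_O:=(F_\gamma)_\low$ lies in $\Sy(\hq)$ and $D_O^\bullet=\Delta_O$. By \eqref{shift}, $\partial_cD_O=0$.

Suppose that $O$ is double. We claim that $(F_{\tau\gamma})_\low=D_O$, and it suffices to check this on $\es$. For an open strip, both sides are $\Delta_O$. For $\gamma=\gamma_j$, passing to $\tau\gamma$ replaces the $\zeta_i$ by their inverses and $j$ by $k-j$. So both sides are a monomial times the $j$-th elementary symmetric function of $\zeta_1,\dots,\zeta_k$. They have the same highest component, and hence they are equal.

Now put
\[
D_O^*=F'_\gamma-F'_{\tau\gamma},\qquad h_O=\sum_{\alpha=(\nu,a)\in\gamma}(\one_{I_\alpha}+\one_{J_\alpha}-\one_\nu).
\]
For $\beta\in\Pi$ we have $\beta(h_O)=\one_\gamma(\beta)-\one_{\tau\gamma}(\beta)$. So $h_O\in\hat H$ and $\ell_{O'}(h_O)=\delta_{OO'}$, where $\gamma$ is the chosen track of $O$. The sets $I_{\tau\alpha}$ and $J_{\tau\alpha}$ are the complements of $J_\alpha$ and $I_\alpha$. Hence \eqref{plain} shows that the highest component of $D_O^*|_\es$ is $\Delta_O\langle h_O,\xi\rangle$. In particular, $D_O^*$ is non-zero, so it is the lowest term of the $K^0$-invariant $F_\gamma-F_{\tau\gamma}$. This gives $D_O^*\in\Sy(\hq)$ and {\sf (i)}.

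Since $\sigma c=-c$, we have $\langle\psi_\gamma,c\rangle=\sum_{\alpha\in\gamma}\langle\one_{I_\alpha}+\one_{J_\alpha},c\rangle$. Therefore $\langle\psi_\gamma-\psi_{\tau\gamma},c\rangle=2\langle h_O,c\rangle$, and \eqref{shift} gives {\sf (ii)}.

\smallskip
\emph{Case 2: folded strips.} Keep the notation of Section~\ref{closed} and assume that $\tau B_1=B_1$. Then $\tau B_{1+i}=B_{1-i}$, with indices modulo $r$, and $\tau\gamma_j=\gamma_{k-j}$. As $\sigma$ fixes no window, $r=2s$ is even. The $\tau$-stable windows of the orbit are $B_1$ and $B_{s+1}$. Since $\xi\in\hat H$, its restrictions to the $B_i$ differ by constants. So $u$ takes the same value at the $j$-th and the $(k+1-j)$-th points of $B_i$. Denote this value by $u_{ij}$.

Put $M=\sigma\Sigma_s\cdots\sigma\Sigma_2\,\sigma$ and $M'=\sigma\Sigma_{2s}\cdots\sigma\Sigma_{s+2}\,\sigma$. These matrices are monomial and reverse the order of the points. We have
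\[
U=(M'M)(M^{-1}\Sigma_{s+1}M)\,\Sigma_1 .
\]
By \eqref{Sigma}, the Schur complements of two distinct mirror windows compose to the diagonal matrix $-u^2$. Hence $(-1)^{s-1}U$ is a direct sum over the pairs $\{j,k+1-j\}$. For $j\le k/2$, with $p$ the $j$-th point of $B_1$, the summand is
\[
\Bigl(\prod_{i\ne1,\,s+1}u_{ij}\Bigr)
\begin{pmatrix}u_{s+1,j}&\zeta_j/z_p\\0&u_{s+1,j}\end{pmatrix}
\begin{pmatrix}u_{1j}&0\\z_p&u_{1j}\end{pmatrix}.
\]
If $k$ is odd, there is also the $1\times1$ summand $\prod_iu_{ij}$ with $j=(k+1)/2$.

The contributions of mirror windows to the degree of $\zeta_j$ cancel, so $\deg\zeta_j=2$ for $j\le k/2$. Let $\eta_j$ be the sum of the values of $\xi$ at the $j$-th points of all the $B_i$. Then
\[
(-1)^{s-1}U=1+Y+(\text{terms of degree}\ge2),\qquad
Y=\bigoplus_{j\le k/2}\begin{pmatrix}\eta_j&\zeta_j/z_p\\z_p&\eta_j\end{pmatrix},
\]
with an extra summand $(\eta_{(k+1)/2})$ in $Y$ for odd $k$.

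By \eqref{trace}, some linear combination of $F_0,\dots,F_j$ restricts to $A\cdot\tr\Lambda^j((-1)^{s-1}U-1)$. This combination is a $K$-semi-invariant, because the $F_i$ have the same character. Let $E_j\in\Sy(\hq)$ be its lowest term. By Lemma~\ref{restr} and \eqref{shift},
\[
E_j|_\es=A|_{\xi=0}\cdot\tr\Lambda^jY,\qquad\partial_cE_j=0 .
\]

The height of $\zeta_j$ is $r(k+1-2j)$. For $j\le k/2$ it is positive and strictly decreasing in $j$. So the highest components of $\tr\Lambda^{2a}Y$ and $\tr\Lambda^{2a+1}Y$ are
\[
(-1)^a\zeta_1\cdots\zeta_a\qquad\text{and}\qquad(-1)^a\zeta_1\cdots\zeta_a\,(\eta_{a+1}+\dots+\eta_{k-a}).
\]
Let $O=\gamma_a\cup\gamma_{k-a}$ with $1\le a\le k/2$. Then $A|_{\xi=0}\cdot\zeta_1\cdots\zeta_a=\pm\Delta_O|_\es$, so we may take $D_O=\pm E_{2a}$.

The strip $O$ is double exactly when $a<k/2$. In that case, let $h$ be the indicator function of the points numbered $a+1,\dots,k-a$ in all the $B_i$. Then $h\in H$, $\ell_{O'}(h)=\pm\delta_{OO'}$, and $\langle h,\xi\rangle=\eta_{a+1}+\dots+\eta_{k-a}$. With suitable signs, $h_O=\pm h$ and $D_O^*=\pm E_{2a+1}$ satisfy {\sf (i)}. They also satisfy {\sf (ii)}, since $\langle h,c\rangle=0$. \qed

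\begin{cl}\label{index}
The field of coadjoint invariants of a gentle Lie algebra is rational, and
\[
\operatorname{ind}\q=2\cdot\#\{\text{cycles of the meander}\}+\#\{\text{paths of the meander}\}.
\]
\end{cl}
\begin{proof}
Every rational invariant is a ratio of semi-invariants. The elements $D_O$ and $D_O^*$ are eigenvectors of $\te^\sigma$ with the weight of $\Delta_O$. By Theorem~\ref{B}{\sf (i)}, the field of invariants is therefore generated by the images of the $|V|$ variables $x_v$ and by the Laurent monomials of weight zero in the $D_O$.

By the proof of Lemma~\ref{upper}, every Laurent monomial in the $z_p$ of $\te^\sigma$-weight zero is a Laurent monomial in the $\Delta_O|_\es$. The weight of $z_p$ is $h\mapsto h(p)-h(\tau p)$. So these monomials form the cycle lattice of the meander, whose rank is the number of cycles.
\end{proof}

\section{On the rings $R(\Gamma)$}

\noindent
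Here we prove the remaining parts of Theorem~\ref{B}. Note that $\Frac R(\Gamma)=\bbk(x_v,T_e)$ has transcendence degree $|V|+|E|$. Let $\kappa$ be the number of connected components of $\Gamma$.

\begin{prop}
The ring $R(\Gamma)$ is polynomial if and only if $\bar\Gamma$ is a forest.
\end{prop}
\begin{proof}
For $S\subset V$, let $\delta S$ be the set of edges with exactly one end in $S$. Put $x_S=\sum_{v\in S}x_v$ and $P_S=x_S\prod_{e\in\delta S}T_e\in R(\Gamma)$.

Suppose that $\bar\Gamma$ is a forest. Let $S$ run over the connected components and over one side of each edge of $\bar\Gamma$. These $x_S$ are a basis of the linear forms, and the derivation attached to an edge kills all of them but one. Hence the $P_S$ and the $T_e$ freely generate $R(\Gamma)$.

In general, grade $R(\Gamma)$ by the exponent of $T$ and the degree in $x$. Call $\delta S$ a \emph{bond} if it is non-empty and minimal with this property. Suppose that $T^m\varphi\in R(\Gamma)$, where $\varphi$ is linear and $T^m$ properly divides the monomial of a bond. Then the coefficients of $\varphi$ are constant on connected components. It follows that $P_S$ is indecomposable for every bond $\delta S$. So $R(\Gamma)$ needs at least $|E|+\kappa+\#\{\text{bonds}\}$ generators.

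If $\bar\Gamma$ has a cycle, choose a spanning forest containing all edges of this cycle but one. There are $|V|-\kappa$ bonds of $\bar\Gamma$ containing exactly one edge of the forest. Removing two forest edges of the cycle splits their tree into three parts, and the middle part defines a further bond. Thus more than $|V|+|E|$ generators are needed.
\end{proof}

\begin{prop}
The ring $R(\Gamma)$ is finitely generated and Gorenstein.
\end{prop}
\begin{proof}
We may assume that $n=|V|\ge3$. First let $\Gamma$ be simple. In $\mathbb P^{n-1}$ with coordinates $x_v$, consider for each edge $e=vv'$ the point with $x_v=1$, $x_{v'}=-1$, and all other coordinates zero. Let $Z$ be the blow-up of $\mathbb P^{n-1}$ at these points. A form of degree $d$ is killed by $(\partial_v-\partial_{v'})^{m_e+1}$ if and only if its multiplicity at the point of $e$ is at least $d-m_e$. Therefore $R(\Gamma)$ is the Cox ring of $Z$.

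The $n+1$ hyperplanes $x_v=0$ and $\sum_vx_v=0$ have normal crossings, and each of our points lies on exactly $n-1$ of them. Let $D$ be their sum, taken with the coefficient $\frac{n-2}{n-1}$. The pair $(\mathbb P^{n-1},D)$ is klt, and $\deg D<n$. Since $D$ has multiplicity $n-2$ at each point, its strict transform $\tilde D$ has the property that $K_Z+\tilde D$ is the pull-back of $K_{\mathbb P^{n-1}}+D$. So $(Z,\tilde D)$ is klt and $-(K_Z+\tilde D)$ is nef and big. Thus $Z$ is of Fano type.

The Cox ring of a smooth variety of Fano type is finitely generated \cite[Corollary~1.3.2]{BCHM}. It has log terminal singularities \cite[Theorem~1.1]{GOST}, so it is Cohen--Macaulay. As $\operatorname{Pic}Z$ is free, it is factorial~\cite{EKW}. A finitely generated factorial Cohen--Macaulay algebra is Gorenstein~\cite{Mur}.

For arbitrary $\Gamma$, the condition imposed by a class $\bar e$ of parallel edges involves only the least of the $m_e$, and loops impose no condition. Comparing graded components, we find
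\[
R(\Gamma)=R(\bar\Gamma)[T_e: e\in E]\Big/\Bigl(T_{\bar e}-\prod_{e\in\bar e}T_e\Bigr).
\]
This algebra is flat over $R(\bar\Gamma)$, and its fibres are complete intersections. So it is finitely generated and Gorenstein as well.
\end{proof}

Write $b_1$ for the first Betti number, and $\Gamma^\circ$ for $\Gamma$ with its loops removed. Part~{\sf (iv)} of Theorem~\ref{B} follows from the next statement.

\begin{prop}
For a gentle Lie algebra, $b_1(\Gamma^\circ)$ does not exceed the first Betti number of the quiver. If $b_1(\Gamma^\circ)=1$ and the cycle has length $r$, then $R(\Gamma)$ is a polynomial ring over the Pl\"ucker algebra of $\mathrm{Gr}(2,r+1)$.
\end{prop}
\begin{proof}
Let $\Xi$ be the graph whose vertices are the rows and whose edges are the pairs of blocks. It has the same number of components and the same Euler characteristic as the quiver. The space $\z^{-\sigma}$ is the space of $1$-cochains on $\Xi$, and $h\mapsto h-\sigma h$ maps $\z(\g)$ onto the coboundaries. This map therefore embeds $\hat H/(H+\z(\g))$ into $H^1(\Xi,\bbk)$. The dimension of this quotient is $\#\{\text{double strips}\}-(|V|-\kappa)$. It is at least $b_1(\Gamma^\circ)$, because every edge of $\Gamma^\circ$ is a double strip.

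Now let $b_1(\Gamma^\circ)=1$. The only linear relation between the forms of the edges of $\Gamma^\circ$ is $\ell_1+\dots+\ell_r=0$, taken along the suitably oriented cycle. So the other edges, and the common kernel of all the forms, contribute free variables. The remaining factor is
\[
\bigoplus_mT^m\{\varphi\in\bbk[y_i-y_j]\mid\deg_{y_i}\varphi\le m_i\}=\bbk[T_i,\,T_iy_i: 1\le i\le r]^{\mathbb G_a},
\]
where $\mathbb G_a$ translates all the $y_i$ simultaneously. This is the ring of invariants of $r$ vectors in $\bbk^2$ under a maximal unipotent subgroup of $SL_2$. It equals the ring of $SL_2$-invariants of $r+1$ vectors, which is the Pl\"ucker algebra.
\end{proof}

\section{Examples}

\begin{ex}[Seaweeds]
Let $\mathfrak r=\p_1\cap\p_2^-$ be a standard seaweed in type $\mathsf A$ or $\mathsf C$, and let $\el_1,\el_2$ be the standard Levi subalgebras of $\p_1,\p_2$. Take $\g=\el_1\oplus\el_2$ and $\p=(\mathfrak r\cap\el_1)\oplus(\mathfrak r\cap\el_2)$. Let $\sigma$ exchange the two copies of $\el_1\cap\el_2$. Then $\hq$ is the direct sum of $\mathfrak r$ and a central subalgebra, so Theorem~\ref{A} contains Joseph's theorem. In $\gl_n$, the seaweed is gentle and its quiver is a disjoint union of lines. Corollary~\ref{index} is then the formula of Dergachev and Kirillov.
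\end{ex}

\begin{ex}[The Takiff algebra]
One row with two blocks of size $n$ gives $\q=\gl_n\otimes\bbk[T]/(T^2)$. Here $\sigma=\tau$, the meander consists of $n$ cycles, and $\bar\Gamma$ is a path. We obtain free generators of degrees $1,1,2,2,\dots,n,n$, in agreement with~\cite{T}.
\end{ex}

\begin{ex}[Affine seaweeds]
A finite-dimensional seaweed in $\gl_n[t,t^{-1}]$ is gentle, and its quiver is a cycle or a union of lines. So Theorem~\ref{B}{\sf (iv)} describes its semi-centre.

All the Grassmannians occur. For $i\in\mathbb Z/r\mathbb Z$, take rows with blocks $(a_i,b_i)$ and $(a_{i+1},b_i)$. Here blocks with the same name are paired, the $a_i$ have size $1$, and the $b_i$ have size $2$. We get a seaweed of dimension $9r$ in $\gl_{3r}[t,t^{-1}]$. Its meander consists of $r$ paths. The four simple roots of the two rows containing $b_i$ form one strip, and $\Gamma$ is an $r$-cycle. Hence $\Sy(\q)$ is a polynomial ring in one variable over the Pl\"ucker algebra of $\mathrm{Gr}(2,r+1)$. It is not polynomial for $r\ge3$, although $\Sy(\hq)$ is.
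\end{ex}

\begin{ex}[Every graph occurs]
Take a graph without loops. For each edge $vv'$, take a row of four blocks of size $1$. Assign its two outer points to $v$ and its two inner points to $v'$. For each $v$, choose $\sigma$ so that the points assigned to $v$ form a single cycle of the meander. For an isolated vertex, use a pair of one-point rows. Then $\Gamma^\circ$ is the given graph. For instance, the complete graph on four vertices gives a polynomial ring over the Cox ring of the minimal resolution of Cayley's nodal cubic surface.
\end{ex}

\end{document}
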